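\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{{\rm d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lieb-Robinson bounds\\ for classical anharmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Lieb-Robinson bounds of Raz and Sims for classical oscillator lattices from
one application of Gronwall's inequality to a scalar function. The same argument covers the
harmonic system, on-site perturbations, and long range multi-site perturbations. It needs only
a bound on the Hessian of the perturbation, it is not restricted to Weyl functions, and it gives
explicit constants no larger than the original ones.
\end{abstract}

\section{Introduction} \label{sec:intro}

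In a lattice of coupled oscillators, a displacement at one site is typically felt at every other
site after an arbitrarily short time. Such a system has no exact light cone. It may still have an
approximate one, outside of which the effect of the displacement is very small.

Lieb and Robinson \cite{LR} established this for quantum spin systems. For classical oscillators
the question was taken up by Marchioro, Pellegrinotti, Pulvirenti, and Triolo \cite{MPPT}, and
later in \cite{BCDM}. Raz and Sims \cite{RS} then obtained bounds, uniform in both the volume and the
initial condition, for a class of perturbations of the harmonic lattice. Their proof is modeled on
the quantum argument of \cite{NRSS}. They solve the harmonic system by Fourier analysis, import decay
estimates for its kernels from \cite{NRSS}, interpolate between the two dynamics, expand the force in
Weyl functions, and iterate, with separate a priori estimates to control the remainder.

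A more direct approach, which goes back to \cite{MPPT}, is to study the linearized equations of
motion. It has been applied to the Toda lattice and its perturbations by Islambekov, Sims, and Teschl
\cite{IST}, and to oscillators with smooth pair potentials $V_{xy}(q_x-q_y)$ and general $C^1$
observables by Koot and van de Ven \cite{KV}; see also \cite{MBK} for long range models. These are the
works closest to this one. The customary way to extract spatial decay from the linearized equations is to
iterate them and estimate the resulting series of sums over lattice paths, as in
\cite[Theorem~2.1]{IST}. We start from the same equations, but place the desired decay in the norm.
The entire Jacobian of the flow is then controlled by one scalar inequality, and there is no series
or remainder to estimate. Although it makes no use of the exact harmonic solution,
this argument recovers the constants of \cite{RS}.

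The setting is that of \cite{RS}. For integers $\nu, L \geq 1$, let
$\Lambda = \Lambda_L = (-L,L]^{\nu} \cap \mathbb{Z}^{\nu}$, with periodic boundary conditions and with the
$\ell^1$ distance $d$ of the torus. On the phase space of pairs
$(q,p) \in \mathbb{R}^{\Lambda} \times \mathbb{R}^{\Lambda}$ we consider
\begin{equation} \label{eq:ham}
H = H_h + P(q), \qquad
H_h = \sum_{x \in \Lambda} \Big( p_x^2 + \omega^2 q_x^2 + \sum_{j=1}^{\nu} \lambda_j (q_x - q_{x+e_j})^2 \Big),
\end{equation}
where $\omega, \lambda_j \geq 0$, the $e_j$ are the unit coordinate vectors, and $P$ is real-valued. If $\Phi_t$ is the
flow of $H$, an observable $A$, i.e.\ a complex function on phase space, evolves as
$\alpha_t(A) = A \circ \Phi_t$. Observables are taken to be differentiable, so that the chain rule applies.
We say that $A$ is supported in $X$ if it depends only on the variables indexed by $X$, and we write
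$\| \partial A \|_{\infty}$ for the largest sup-norm of a first order partial derivative of $A$.
Locality is measured by the Poisson bracket
\[
\{A,B\} = \sum_{y \in \Lambda} \Big( \frac{\partial A}{\partial q_y} \frac{\partial B}{\partial p_y}
- \frac{\partial A}{\partial p_y} \frac{\partial B}{\partial q_y} \Big).
\]

\begin{thm} \label{thm:main}
Let $P(q) = \sum_{x \in \Lambda} V(q_x)$, where $V \in C^2(\mathbb{R})$ and $V''$ is bounded. For every $\mu>0$ there are
$C, v > 0$, depending only on $\mu$, $\nu$, $\omega$, the $\lambda_j$, and $\|V''\|_{\infty}$, such that
\begin{equation} \label{eq:main}
\| \{ \alpha_t(A), B \} \|_{\infty} \leq C \, \| \partial A \|_{\infty} \| \partial B \|_{\infty}
\min(|X|,|Y|) \, e^{-\mu (d(X,Y) - v|t|)}
\end{equation}
for all $L \geq 1$, all $t \in \mathbb{R}$, and all observables $A$, $B$ with bounded first derivatives and
supports in $X, Y \subset \Lambda_L$, respectively.
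\end{thm}

The case $V=0$ is \cite[Theorem~1]{RS}. The anharmonic result \cite[Theorem~2]{RS} places
further integrability conditions on $V$ and concerns the Weyl functions
\[
W(f) = \exp \Big[ i \sum_{x \in \Lambda} \big( q_x \, {\rm Re} f(x) + p_x \, {\rm Im} f(x) \big) \Big],
\qquad f : \Lambda \to \mathbb{C}.
\]
It follows from Theorem~\ref{thm:main} because $\| \partial W(f) \|_{\infty} \leq \|f\|_{\infty}$.
(For fixed $X, Y \subset \Lambda_{L_0}$, one may also read $d(X,Y)$ as the distance in $\mathbb{Z}^{\nu}$.
The two distances agree when $L \geq 2L_0$, and for smaller $L$ the difference is absorbed by letting $C$
depend on $X$ and $Y$, as the statements in \cite{RS} allow.) We also prove the quantitative on-site bound
\cite[Theorem~11]{RS} and the most general result of that paper, the multi-site bound \cite[Theorem~12]{RS}.

The devices we use are familiar from other contexts. Gronwall's inequality in weighted sequence spaces
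appears in Teschl's study of spatial asymptotics for the Toda lattice \cite{T}, and sup-norms weighted by a
decay function are used for coupled map lattices, see e.g.\ \cite{FLS}. Exponential weights also underlie
the Combes-Thomas estimate \cite{CT}, which is applied to quantum Lieb-Robinson bounds in \cite{BLPS}.
Our removal of the on-site oscillation is a classical form of the interaction picture in \cite{NRSS}.
The contribution here is a choice of norm for which these devices give all the bounds of \cite{RS} at once.
The proofs rely on none of the results just mentioned.

We proceed as follows. Section~\ref{sec:harm} contains the one dynamical estimate of the paper, together with
its consequences for the harmonic system. We apply it to on-site perturbations in Section~\ref{sec:ss},
where Theorem~\ref{thm:main} is proved, and to multi-site perturbations in Section~\ref{sec:ms}.
Two elementary lemmas, neither of which is needed for Theorem~\ref{thm:main}, are proved in Section~\ref{sec:aux}.

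\section{The Harmonic Hamiltonian and Its Perturbations} \label{sec:harm}

In this section we bound the Poisson bracket for a general Hamiltonian of the form (\ref{eq:ham}). We first
record the equations of motion, then prove the estimate, and finally compare its constants with those of \cite{RS}.

\subsection{Preliminaries} \label{subsec:prelim}

Set
\[
\sigma = \Big( \omega^2 + 2 \sum_{j=1}^{\nu} \lambda_j \Big)^{1/2}
\quad \mbox{and} \quad
c = \Big( \omega^2 + 4 \sum_{j=1}^{\nu} \lambda_j \Big)^{1/2},
\]
and write $\partial_x = \partial / \partial q_x$. Hamilton's equations for (\ref{eq:ham}) are
\begin{equation} \label{eq:motion}
\dot{q}_x = 2 p_x, \qquad
\dot{p}_x = -2 \sigma^2 q_x + 2 \sum_{j=1}^{\nu} \lambda_j (q_{x+e_j} + q_{x-e_j}) - \partial_x P(q).
\end{equation}
We use two textbook facts, see \cite[Chapters III and V]{Hartman}. First, a $C^1$ vector field on $\mathbb{R}^n$ with bounded
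derivative has a global $C^1$ flow, whose derivatives with respect to the initial condition solve the linearized
equation. Second, if $\gamma \geq 0$ and $N \geq 0$ is a continuous function with
$N(t) \leq N(0) + \gamma \, | \int_0^t N(\tau) \, \rd \tau |$ for all $t \in \mathbb{R}$, then $N(t) \leq N(0) e^{\gamma |t|}$.
This is Gronwall's inequality.

\subsection{A weighted locality estimate} \label{subsec:loc}

The next theorem says that a decay profile which is reproduced by the Hessian of the potential is also
reproduced by the dynamics.

\begin{thm} \label{thm:gen}
Let $P \in C^2(\mathbb{R}^{\Lambda})$, $a>0$, and $\kappa \geq 0$. Suppose that $w : [0,\infty) \to (0,\infty)$ satisfies
\begin{equation} \label{eq:w1}
w(0) = 1, \qquad w(r') \leq e^a w(r) \quad \mbox{whenever } |r-r'| \leq 1,
\end{equation}
and that, for all $x,y \in \Lambda$ and $q \in \mathbb{R}^{\Lambda}$,
\begin{equation} \label{eq:w2}
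\sum_{z \in \Lambda} | \partial_x \partial_z P(q) | \, w(d(z,y)) \leq \kappa \, w(d(x,y)).
\end{equation}
Take any $s>0$ with $s \geq s_a := c \max(1, e^{a/2}/\sqrt{2})$, and set
\[
\gamma = 2s + \frac{\kappa}{s}, \qquad
|A|_x = \sup_{(q,p)} \Big( \Big| \frac{\partial A}{\partial q_x} \Big| + s \Big| \frac{\partial A}{\partial p_x} \Big| \Big).
\]
Then, for all observables $A$, $B$ with bounded first derivatives and all $t \in \mathbb{R}$,
\begin{equation} \label{eq:gen}
\| \{ \alpha_t(A), B \} \|_{\infty} \leq \frac{e^{\gamma |t|}}{s} \sum_{x,y \in \Lambda} |A|_x \, |B|_y \, w(d(x,y)).
\end{equation}
\end{thm}

\begin{proof}
By (\ref{eq:w2}) the Hessian of $P$ is bounded, so the flow is global and $C^1$. Fix an initial condition
and a site $y$, and abbreviate $w_x = w(d(x,y))$. Let $D$ be either of the derivatives $\partial / \partial q_y$
and $s \, \partial / \partial p_y$ with respect to the initial condition, and put
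\[
u_x(t) = D q_x(t), \qquad \zeta_x(t) = D p_x(t) + i \sigma D q_x(t), \qquad
N(t) = \max_{x \in \Lambda} \frac{\max \big( s |u_x(t)|, \, |\zeta_x(t)| \big)}{w_x}.
\]
Since $w_y = 1$ and $\sigma \leq c \leq s$, both choices of $D$ give $N(0) = s$. Applying $D$ to (\ref{eq:motion}) yields
\[
\dot{u}_x = 2 \, {\rm Re} \, \zeta_x, \qquad
\dot{\zeta}_x - 2 i \sigma \zeta_x = 2 \sum_{j=1}^{\nu} \lambda_j (u_{x+e_j} + u_{x-e_j})
- \sum_{z \in \Lambda} \partial_x \partial_z P(q(t)) \, u_z .
\]
On the right-hand sides we insert $|\zeta_x| \leq N w_x$ and $|u_z| \leq N w_z / s$. By (\ref{eq:w1}), (\ref{eq:w2}), and
$4 e^a \sum_j \lambda_j \leq c^2 e^a \leq 2 s^2$, we get
\[
\Big| \frac{\rd}{\rd t} (s u_x) \Big| \leq 2 s N w_x \leq \gamma N w_x, \qquad
\Big| \frac{\rd}{\rd t} \big( e^{-2 i \sigma t} \zeta_x \big) \Big| \leq \frac{2s^2 + \kappa}{s} N w_x = \gamma N w_x .
\]
Integrating, dividing by $w_x$, and maximizing over $x$ gives
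$N(t) \leq s + \gamma \, | \int_0^t N(\tau) \, \rd \tau |$. Hence $N(t) \leq s e^{\gamma |t|}$.

In particular, $|D q_x(t)| \leq e^{\gamma |t|} w_x$ and $|D p_x(t)| \leq s e^{\gamma |t|} w_x$. By the chain rule, both
$|\partial \alpha_t(A) / \partial q_y|$ and $s \, |\partial \alpha_t(A) / \partial p_y|$ are at most
$e^{\gamma |t|} \sum_x |A|_x w_x$. The $y$-th term of $\{ \alpha_t(A), B \}$ is therefore bounded by this quantity
times $|B|_y / s$, and summing over $y$ proves (\ref{eq:gen}).
\end{proof}

The number $|A|_x$ vanishes off the support of $A$ and is at most $(1+s) \| \partial A \|_{\infty}$.
For observables supported in $X$ and $Y$, the bound (\ref{eq:gen}) thus gives
\begin{equation} \label{eq:obs}
\| \{ \alpha_t(A), B \} \|_{\infty} \leq (2 + s + s^{-1}) \, \| \partial A \|_{\infty} \| \partial B \|_{\infty} \,
e^{\gamma |t|} \sum_{x \in X, \, y \in Y} w(d(x,y)).
\end{equation}
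Similarly, $|W(f)|_x = |{\rm Re} f(x)| + s \, |{\rm Im} f(x)| \leq \sqrt{1+s^2} \, |f(x)|$. So for $f$ and $g$ supported in $X$ and $Y$,
\begin{equation} \label{eq:weyl}
\| \{ \alpha_t(W(f)), W(g) \} \|_{\infty} \leq (s + s^{-1}) \, \|f\|_{\infty} \|g\|_{\infty} \,
e^{\gamma |t|} \sum_{x \in X, \, y \in Y} w(d(x,y)).
\end{equation}

\subsection{The harmonic velocity} \label{subsec:vel}

The explicit constants of \cite{RS} contain $c^{-1}$, so we assume $c>0$ whenever they appear. They are expressed through
the harmonic velocity
\[
v_{\rm h}(a) = c \max \big( 2/a, \, e^{(a/2)+1} \big).
\]
All of our comparisons with them come from the inequalities
\begin{equation} \label{eq:compare}
c \leq s_a \leq c \, e^{a/2} \qquad \mbox{and} \qquad 2 s_a \leq a \, v_{\rm h}(a).
\end{equation}
The bounds on the left are immediate, as is the one on the right when $s_a = c$. Otherwise $a > \log 2$ and
$2 s_a = \sqrt{2} \, c \, e^{a/2}$, and it suffices to note that $\sqrt{2} < e \log 2 < ea$.

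For example, take $P = 0$, $\kappa = 0$, $w(r) = e^{-ar}$, and $s = s_a$. The prefactor in (\ref{eq:obs}) is then at most
$2 + c e^{a/2} + c^{-1}$, and $\gamma \leq a v_{\rm h}(a)$. This is the explicit harmonic bound \cite[Theorem~6]{RS}
with decay rate $a$.

\section{On-Site Anharmonicities} \label{sec:ss}

We now specialize to $P(q) = \sum_x V(q_x)$. To state the quantitative bound in the form given in \cite{RS},
fix $\mu \geq 0$ and $\epsilon > 0$, and set
\begin{equation} \label{eq:consts}
\begin{gathered}
a = \mu + \epsilon, \qquad F_{\mu}(r) = \frac{e^{-\mu r}}{(1+r)^{\nu+1}}, \qquad
M = \sup_{r \geq 0} \, (1+r)^{\nu+1} e^{-\epsilon r}, \\
C_* = (1 + c e^{a/2} + c^{-1}) M, \qquad
C_{\nu} = 2^{\nu+1} \sum_{z \in \mathbb{Z}^{\nu}} (1+|z|)^{-\nu-1},
\end{gathered}
\end{equation}
where $|\cdot|$ is the $\ell^1$ norm. From these definitions and (\ref{eq:compare}),
\begin{equation} \label{eq:M}
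M \geq 1, \qquad e^{-ar} \leq M F_{\mu}(r), \qquad (s_a + s_a^{-1}) M \leq C_* .
\end{equation}

\begin{thm} \label{thm:ss}
Let $P(q) = \sum_x V(q_x)$, where $V \in C^2(\mathbb{R})$ and $V''$ is bounded. For all $\mu \geq 0$, $\epsilon > 0$, and $t \in \mathbb{R}$,
and all $f$, $g$ supported in $X, Y \subset \Lambda$,
\begin{equation} \label{eq:LR}
\| \{ \alpha_t(W(f)), W(g) \} \|_{\infty} \leq C_* \|f\|_{\infty} \|g\|_{\infty} \, e^{\delta |t|}
\sum_{x \in X, \, y \in Y} F_{\mu}(d(x,y)),
\end{equation}
with $\delta = a v_{\rm h}(a) + C_* \|V''\|_{\infty}$.
\end{thm}

In \cite[Theorem~11]{RS} it is assumed in addition that $V' \in L^1(\mathbb{R})$ and that
$\kappa_V = \int |k| \, |\widehat{V'}(k)| \, \rd k$ is finite. The conclusion there is (\ref{eq:LR}) with
$\delta = a v_{\rm h}(a) + C_* C_{\nu} \kappa_V$. Under those assumptions, Lemma~\ref{lem:fourier} below gives
$\|V''\|_{\infty} \leq \kappa_V$. As $C_{\nu} \geq 1$, that result is contained in Theorem~\ref{thm:ss}.

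\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:ss}]
The Hessian of $P$ is diagonal, so Theorem~\ref{thm:gen} applies with $w(r) = e^{-ar}$ and $\kappa = \|V''\|_{\infty}$,
for any $a>0$.

For Theorem~\ref{thm:main}, where $c=0$ is allowed, take $a = \mu + 1$ and $s = s_a + 1$. Since
\[
\sum_{x \in X, \, y \in Y} e^{-(\mu+1) d(x,y)} \leq \min(|X|,|Y|) \, e^{-\mu d(X,Y)} \sum_{z \in \mathbb{Z}^{\nu}} e^{-|z|},
\]
the bound (\ref{eq:obs}) gives (\ref{eq:main}) with $v = \gamma / \mu$.

For Theorem~\ref{thm:ss}, take $a = \mu + \epsilon$ and $s = s_a$ in (\ref{eq:weyl}). By (\ref{eq:compare}) and (\ref{eq:M}), we have
$(s + s^{-1}) w \leq C_* F_{\mu}$ and $\gamma \leq \delta$.
\end{proof}

\section{Multi-Site Anharmonicities} \label{sec:ms}

We next allow the perturbation to couple arbitrarily many sites, at arbitrary distances. Our only assumption
is that $P \in C^2(\mathbb{R}^{\Lambda})$ and that, for some $J \geq 0$ and $\mu \geq 0$,
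\begin{equation} \label{eq:hess}
| \partial_x \partial_z P(q) | \leq J \, F_{\mu}(d(x,z)) \qquad \mbox{for all } x,z \in \Lambda \mbox{ and } q \in \mathbb{R}^{\Lambda}.
\end{equation}
The value $\mu = 0$ corresponds to polynomially decaying interactions. We keep the notation (\ref{eq:consts}).

\begin{thm} \label{thm:ms}
Suppose that $P$ satisfies (\ref{eq:hess}). For all $\epsilon > 0$ and $t \in \mathbb{R}$, and all $f$, $g$ supported in
$X, Y \subset \Lambda$, the bound (\ref{eq:LR}) holds with $\delta = a v_{\rm h}(a) + C_* J C_{\nu}$.
\end{thm}

Let us verify that this contains \cite[Theorem~12]{RS}. There $P = \sum_{Z \subset \Lambda} V_Z$, where $V_Z$ is a function on
$\mathbb{R}^Z$. Among the seven hypotheses of that theorem are the following: the derivatives $\partial_z V_Z$ exist,
are integrable, and satisfy the Fourier inversion formula at every point, and
\[
\sum_{Z \ni x,z} \int_{\mathbb{R}^Z} |k| \, | \widehat{\nabla V_Z}(k) | \, \rd k \leq C_3 \, F_{\mu_3}(d(x,z))
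\qquad \mbox{for all } x,z \in \Lambda .
\]
The conclusion is (\ref{eq:LR}) with $\mu = \mu_3$ and $\delta = a v_{\rm h}(a) + C_* C_3 C_{\nu}^2$.
By Lemma~\ref{lem:fourier}, applied to each $\partial_z V_Z$, the function $V_Z$ is $C^2$, and for $x,z \in Z$ the integral above
bounds $|\partial_x \partial_z V_Z|$. For other $x,z$ this derivative vanishes. Thus (\ref{eq:hess}) holds with $J = C_3$ and
$\mu = \mu_3$, and Theorem~\ref{thm:ms} gives the same conclusion with $C_{\nu}$ in place of $C_{\nu}^2$.

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
Take $w(r) = \max( e^{-ar}, F_{\mu}(r) )$, so that $F_{\mu} \leq w \leq M F_{\mu}$ by (\ref{eq:M}). The function
\[
- \log w(r) = \min \big( ar, \; \mu r + (\nu+1) \log(1+r) \big)
\]
is increasing and concave, and it vanishes at $0$. Its increment over an interval of length at most one therefore does not exceed
its value at $1$, which is at most $a$. This is (\ref{eq:w1}). By (\ref{eq:hess}) and Lemma~\ref{lem:conv},
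\[
\sum_{z \in \Lambda} | \partial_x \partial_z P(q) | \, w(d(z,y))
\leq J M \sum_{z \in \Lambda} F_{\mu}(d(x,z)) F_{\mu}(d(z,y)) \leq J M C_{\nu} \, w(d(x,y)),
\]
which is (\ref{eq:w2}) with $\kappa = J M C_{\nu}$. Now take $s = s_a$ in (\ref{eq:weyl}). As before, (\ref{eq:compare}) and (\ref{eq:M}) give
$(s + s^{-1}) w \leq C_* F_{\mu}$ and $\gamma \leq \delta$.
\end{proof}

\begin{remark}
Using (\ref{eq:obs}) instead of (\ref{eq:weyl}) extends Theorems~\ref{thm:ss} and \ref{thm:ms} to all observables with
bounded first derivatives. The factor $C_* \|f\|_{\infty} \|g\|_{\infty}$ is then replaced by
$(C_* + M) \| \partial A \|_{\infty} \| \partial B \|_{\infty}$.
\end{remark}

\section{Auxiliary Estimates} \label{sec:aux}

It remains to prove the two lemmas quoted above. The first serves only to show that the hypotheses of \cite{RS} imply ours.
As in that paper, the Fourier transform on $\mathbb{R}^n$ is normalized by
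$\widehat{G}(k) = (2\pi)^{-n} \int e^{-i k \cdot q} G(q) \, \rd q$.

\begin{lemma} \label{lem:fourier}
Let $G \in L^1(\mathbb{R}^n)$ be such that $I = \int |k| \, |\widehat{G}(k)| \, \rd k$ is finite. Suppose either that $G$ is continuous or that
$G(q) = \int e^{i k \cdot q} \, \widehat{G}(k) \, \rd k$ for every $q$. Then $G$ is $C^1$, and each of its first order partial
derivatives is bounded by $I$.
\end{lemma}

\begin{proof}
Since $\widehat{G}$ is bounded and $I < \infty$, the function $\widehat{G}$ is integrable. Hence the inversion formula holds at every
point in the continuous case as well. By dominated convergence we may differentiate it under the integral sign, and the resulting
derivatives are continuous and bounded by $I$.
\end{proof}

The second is the well-known convolution property of $F_{\mu}$, see \cite{NOS}, here on the torus.

\begin{lemma} \label{lem:conv}
For all $\mu \geq 0$ and $x,y \in \Lambda$,
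\[
\sum_{z \in \Lambda} F_{\mu}(d(x,z)) \, F_{\mu}(d(z,y)) \leq C_{\nu} \, F_{\mu}(d(x,y)).
\]
\end{lemma}

\begin{proof}
Put $m = 1 + d(x,z)$ and $n = 1 + d(z,y)$. The triangle inequality and convexity give
\[
\frac{F_{\mu}(d(x,z)) \, F_{\mu}(d(z,y))}{F_{\mu}(d(x,y))} \leq \Big( \frac{m+n}{mn} \Big)^{\nu+1}
\leq 2^{\nu} \big( m^{-\nu-1} + n^{-\nu-1} \big).
\]
By translation invariance, each of $m^{-\nu-1}$ and $n^{-\nu-1}$ sums over $z$ to
$\sum_{z \in \Lambda} (1+|z|)^{-\nu-1}$, which is at most $2^{-\nu-1} C_{\nu}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLPS} T. Braester, H. Luo, G. Peykanu, and S. Solomakha,
{\it Lieb-Robinson bounds via the Combes-Thomas estimate}, arXiv:2610.28927.

\bibitem{BCDM} P. Butt\`a, E. Caglioti, S. Di Ruzza, and C. Marchioro,
{\it On the propagation of a perturbation in an anharmonic system},
J. Stat. Phys. {\bf 127} (2007), 313--325.

\bibitem{CT} J.-M. Combes and L. Thomas,
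{\it Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators},
Commun. Math. Phys. {\bf 34} (1973), 251--270.

\bibitem{FLS} E. Fontich, R. de la Llave, and Y. Sire,
{\it Construction of invariant whiskered tori by a parameterization method. Part II: Quasi-periodic and
almost periodic breathers in coupled map lattices}, arXiv:1406.1091.

\bibitem{Hartman} P. Hartman, {\it Ordinary Differential Equations}, 2nd ed., SIAM, Philadelphia, 2002.

\bibitem{IST} U. Islambekov, R. Sims, and G. Teschl,
{\it Lieb-Robinson bounds for the Toda lattice}, J. Stat. Phys. {\bf 148} (2012), 440--479.

\bibitem{KV} I. Koot and C. J. F. van de Ven,
{\it Lieb-Robinson bounds in classical oscillating lattice systems}, arXiv:2510.27495.

\bibitem{LR} E. H. Lieb and D. W. Robinson,
{\it The finite group velocity of quantum spin systems}, Commun. Math. Phys. {\bf 28} (1972), 251--257.

\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, and L. Triolo,
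{\it Velocity of a perturbation in infinite lattice systems}, J. Stat. Phys. {\bf 19} (1978), 499--510.

\bibitem{MBK} D. M\'etivier, R. Bachelard, and M. Kastner,
{\it Spreading of perturbations in long-range interacting classical lattice models},
Phys. Rev. Lett. {\bf 112} (2014), 210601.

\bibitem{NOS} B. Nachtergaele, Y. Ogata, and R. Sims,
{\it Propagation of correlations in quantum lattice systems}, J. Stat. Phys. {\bf 124} (2006), 1--13.

\bibitem{NRSS} B. Nachtergaele, H. Raz, B. Schlein, and R. Sims,
{\it Lieb-Robinson bounds for harmonic and anharmonic lattice systems},
Commun. Math. Phys. {\bf 286} (2009), 1073--1098.

\bibitem{RS} H. Raz and R. Sims,
{\it Lieb-Robinson bounds for classical anharmonic lattice systems}, arXiv:0902.0025.
Theorem numbers refer to the arXiv version.

\bibitem{T} G. Teschl,
{\it On the spatial asymptotics of solutions of the Toda lattice}, arXiv:0901.2717.

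\end{thebibliography}

\end{document}
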